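\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hit}{\rightharpoonup}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\title{\bf Noncommutative principal bundles\\ under arbitrary twist deformations}
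\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which twists preserve noncommutative principal bundles. The structure group is any quantum subgroup of a symmetry of the total space, and the twist is any 2-cocycle on that symmetry, or any monoidal equivalence. Principality is preserved whenever the new structure group has a fixed point, possibly noncommutative, on the twisted homogeneous space of the old one. This condition is also necessary if the new structure group has no nontrivial additive characters, in particular if it is a compact quantum group. Without that assumption necessity fails, both in characteristic zero and in positive characteristic. For a normal structure group every 2-cocycle preserves Galois extensions, over any commutative ring. Finally, over an algebraically closed field, a twist on an external symmetry preserves cleftness if and only if it is a coboundary or the structure Hopf algebra is connected as a coalgebra.
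\end{abstract}

\tableofcontents

\section{Introduction}

In noncommutative geometry a principal bundle is described by a faithfully flat Galois extension $B\subseteq A$, with a Hopf algebra, or more generally a coalgebra, in the role of the structure group. Many examples come from classical bundles by twisting the product of $A$ with a 2-cocycle on a Hopf algebra of symmetries. The twisted product is available for every symmetry of the total space. One would therefore like to know exactly when the result is again a principal bundle.

Montgomery and Schneider \cite{MS} treated cocycles on the structure Hopf algebra $H$. Aschieri, Bieliavsky, Pagani and Schenkel \cite[Theorem 3.23]{ABPS} added an external Hopf algebra $K$, whose coaction commutes with that of $H$ and restricts to $B$. They proved that a cocycle on $K$ together with a cocycle on $H$ preserves both Hopf-Galois extensions and principal comodule algebras. Their construction has since been related to the Chern-Weil homomorphism \cite{Za}, connected with twists of Hopf algebroids \cite{HS1,HS2}, and extended to nonuniversal differential calculi \cite{BGRS}. These are sufficient conditions, in which the cocycle lives on the structure object or on a symmetry commuting with it.

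Here we drop the commutation hypothesis. We let a Hopf algebra $L$ coact on $A$ and twist by an arbitrary cocycle $\omega$ on $L$. The old and new structure groups are quotients $C$ of $L$ and $C'$ of the twisted Hopf algebra, with no relation assumed between them. The quotient $C$ has a homogeneous space $Q\subseteq L$, and $C'$ coacts on its twist $Q_\omega$. Our main result is Theorem \ref{thm:main}. It states that, if $C'$ has no nonzero primitive elements, \emph{the twist sends all $C$-principal algebras to $C'$-principal algebras if and only if $C'$ coacts trivially on some nonzero quotient algebra of $Q_\omega$}. Sufficiency needs no assumption on primitives, and examples show that necessity does. The same holds for arbitrary monoidal equivalences. In the situation of \cite{ABPS}, $C'$ coacts trivially on the whole of $Q_\omega$.

The proof expresses principality as a property of the pair of algebras $(Q,A)$ in the monoidal category of $L$-comodules. Sufficiency then follows quickly. For necessity we construct one test algebra, a corner of a smash product, which detects the absence of fixed points in every comodule algebra.

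When the structure group is normal there is a canonical choice of $C'$, and flatness can be dispensed with. In this case every cocycle preserves and reflects the Galois property, over any commutative ring (Theorem \ref{thm:normal}). This allows cocycles that mix $K$ and $H$. It also shows that the assumption in \cite{ABPS} that $B$ be a $K$-subcomodule is superfluous.

We then turn to cleftness, the algebraic form of triviality. By \cite[Remark 3.20]{ABPS} an external twist preserves cleftness if the trivialization is $K$-equivariant or the deformation is formal; the general case is left undecided there. We settle it over algebraically closed fields (Theorem \ref{thm:cleft}). If the cocycle is not a coboundary and $H$ is not connected, then some cleft extension is twisted into a non-cleft one, and conversely. A related phenomenon was found by Chirvasitu and Passer \cite{CP}, who showed that numerical invariants of free actions on $C^*$-algebras can change under $\theta$-deformation.

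The paper is organized as follows. In \S\ref{sec:back} we collect the results that we quote. The three theorems are proved in \S\ref{sec:twist}. In \S\ref{sec:app} we give twists that preserve principality, twists that destroy it, and the examples concerning primitives. Appendix \ref{app} constructs a projective module needed for the cleftness theorem.

\section{Background}\label{sec:back}

\paragraph{Notation:}
The ground ring $\kk$ is a field, except in \S\ref{sec:cocycles} and \S\ref{sec:normal}, where it may be any commutative ring. Algebras and their morphisms are unital, and antipodes $S$ are bijective. We write $\Delta(h)=h_1\ot h_2$, and $v_0\ot v_1$ or $v_{-1}\ot v_0$ for right or left coactions. Convolution is denoted by $*$, and a bar over a linear map denotes its convolution inverse. The category of right comodules over a coalgebra $C$ is $\M^C$. For right $L$-comodule algebras $Z$ and $A$, the category of $(Z,A)$-bimodules in $\M^L$ is ${}_Z\M^L_A$. The largest commutative quotient of an algebra $R$ is $R_{ab}$.

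\subsection{Galois extensions and principality}

A \emph{quotient} of a Hopf algebra $L$ is a surjection $\pi:L\to C$ of right $L$-module coalgebras. Hopf algebra surjections, i.e.\ quantum subgroups, are the main examples. We put $1_C=\pi(1)$ and $V^{coC}=\{v: v_0\ot v_1=v\ot 1_C\}$ for $V\in\M^C$. The \emph{homogeneous space} of $C$ is the right $L$-comodule subalgebra
\[
Q=\{q\in L:\ \pi(q_1)\ot q_2=1_C\ot q\}\subseteq L .
\]
Let $A$ be a right $L$-comodule algebra. It is a $C$-comodule via $\pi$, and $B=A^{coC}$ is a subalgebra. We denote by $\M^C_A$ the category of right $A$-modules and right $C$-comodules satisfying $(ma)_0\ot(ma)_1=m_0a_0\ot m_1a_1$.

\begin{defi}
The algebra $A$ is \textbf{$C$-Galois} if the map
\[
\chi:A\ot A\longrightarrow A\ot C,\qquad a\ot a'\longmapsto aa'_0\ot\pi(a'_1),
\]
induces a bijection $A\ot_BA\to A\ot C$. It is \textbf{$C$-principal} if in addition $A$ is faithfully flat as a left $B$-module.
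\end{defi}

We use the following known facts.
\begin{enumerate}[(P1)]
\item $A$ is $C$-principal if and only if the functor $(-)^{coC}=\Hom(A,-)$ is exact and faithful on $\M^C_A$. This is \cite[28.19]{BW} for the coring $A\ot C$.
\item Let $C=H$ be a quotient Hopf algebra. Then $A$ is principal if and only if $\chi$ is surjective and $A$ is an injective $H$-comodule \cite[Theorem I]{Sch}. This is also equivalent to being Galois and equivariantly projective \cite{SS}, which is the definition used in \cite{ABPS}. In particular, for cosemisimple $H$, principal and Galois mean the same.
\item An $H$-comodule algebra is \emph{cleft} if there is a convolution invertible colinear map $j:H\to A$. Cleft algebras are principal \cite[Theorem 8.2.4]{Mo}. If $H$ is \emph{connected}, i.e.\ its coradical is $\kk1$, every unital linear map $H\to A$ is convolution invertible \cite[Lemma 5.2.10]{Mo}. For connected $H$ the properties cleft, principal and injective as a comodule are therefore equivalent.
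\end{enumerate}

We call a quotient $C$ \textbf{admissible} if the functor $-\Box_CL$ is exact and faithful on $\M^C$. Cosemisimple quotients are admissible, and so are those over which $L$ is cofree. Lemma \ref{lem:trans} below shows that a quotient which is not admissible has no nonzero principal algebras at all.

\subsection{Twists by 2-cocycles}\label{sec:cocycles}

A \emph{2-cocycle} on $L$ is a unital, convolution invertible bilinear form $\omega$ with
\begin{equation}\label{coc}
\omega(g_1,h_1)\,\omega(g_2h_2,l)=\omega(h_1,l_1)\,\omega(g,h_2l_2).
\end{equation}
Taking convolution inverses gives
\begin{equation}\label{cocinv}
\bar\omega(g_1h_1,l)\,\bar\omega(g_2,h_2)=\bar\omega(g,h_1l_1)\,\bar\omega(h_2,l_2)=:\Omega(g,h,l).
\end{equation}
The coalgebra $L$ with the product $g\cdot_\omega h=\omega(g_1,h_1)g_2h_2\bar\omega(g_3,h_3)$ is a Hopf algebra $L^\omega$ \cite{Doi}. The identity functor $\M^L\to\M^{L^\omega}$ is a monoidal equivalence, with structure maps
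\[
\varphi_{V,W}(v\ot w)=v_0\ot w_0\,\bar\omega(v_1,w_1).
\]
It sends a comodule algebra $A$ to $A_\omega$, with product $a\bullet a'=a_0a'_0\,\bar\omega(a_1,a'_1)$. The cocycle $\bar\omega$ on $L^\omega$ undoes the twist. Over a field, general linear monoidal equivalences of comodule categories are given by bi-Galois objects \cite{Sa}.

Let $\underline L$ be $L$ with the adjoint coaction $h\mapsto h_2\ot S(h_1)h_3$. The map $\beta:A\ot A\to A\ot\underline L$, $a\ot a'\mapsto aa'_0\ot a'_1$, is colinear. Let $\beta_\omega$ be the same map for $A_\omega$. By \cite[Lemma 3.2, Theorems 3.4 and 3.6]{ABPS}, the map
\[
\GG:L^\omega\longrightarrow L,\qquad h\longmapsto h_3\,\omega(h_1,S(h_2)h_4),
\]
is bijective and satisfies
\begin{equation}\label{square}
\varphi_{A,\underline L}\circ(\id\ot\GG)\circ\beta_\omega=\beta\circ\varphi_{A,A}.
\end{equation}

\begin{ex}\label{ex:ABPS}
A $(K,H)$-bicomodule algebra $A$ is a right comodule algebra over $L=K^{cop}\ot H$, and $H$ is a quotient of $L$. Cocycles $\sigma$ on $K$ and $\gamma$ on $H$ give the cocycle $\omega=\bar\sigma\ot\gamma$ on $L$. Then $H^\gamma$ is a quotient of $L^\omega$, and $A_\omega$ is the algebra ${}_\sigma A_\gamma$ of \cite{ABPS}, with product $\sigma(a_{-1},a'_{-1})\,a_0a'_0\,\bar\gamma(a_1,a'_1)$.
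\end{ex}

\section{Twisting of principal extensions}\label{sec:twist}

We consider three questions in turn:
\begin{enumerate}
\item[\S\ref{sec:general}] principality, for arbitrary structure groups and arbitrary monoidal equivalences;
\item[\S\ref{sec:normal}] the Galois property, for normal structure groups and arbitrary cocycles;
\item[\S\ref{sec:cleft}] cleftness, in the setting of Example \ref{ex:ABPS}.
\end{enumerate}

\subsection{Deformation with an arbitrary structure group}\label{sec:general}

\begin{defi}
A pair $(Z,A)$ of right $L$-comodule algebras is \textbf{transversal} if the functor $M\mapsto M^{coL}$ is exact and faithful on ${}_Z\M^L_A$.
\end{defi}

Since $M^{coL}$ is the space of morphisms from the unit object to $M$, linear monoidal equivalences preserve and reflect transversality. Recall also that an exact functor is faithful precisely when it kills no nonzero object. Part (ii) of the next lemma rests on Takeuchi's equivalence \cite{Ta}, with coefficients in $A$. We include the argument in order to fix the sides.

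\begin{lem}\label{lem:trans}
Let $C$ be a quotient of $L$ with homogeneous space $Q$.
\begin{enumerate}[(i)]
\item If some nonzero $L$-comodule algebra is $C$-principal, then $C$ is admissible.
\item If $C$ is admissible, then $A$ is $C$-principal if and only if $(Q,A)$ is transversal.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $G=-\Box_CL:\M^C\to\M^L$ is right adjoint to corestriction along $\pi$, so $G(V)^{coL}\simeq V^{coC}$. For $V\in\M^C$ and $W\in\M^L$ there is a natural isomorphism of comodules
\begin{equation}\label{tensorid}
G(V)\ot W\longrightarrow G(V\ot W),\qquad (v\ot l)\ot w\longmapsto(v\ot w_0)\ot lw_1,
\end{equation}
with inverse $(v\ot w)\ot l\mapsto(v\ot lS^{-1}(w_1))\ot w_0$.

(i) Let $A\ne0$ be principal. For $W\in\M^L$, the map $w\ot l\ot a\mapsto w_0\ot a_0\ot w_1la_1$ identifies $W\ot L\ot A$ with the cofree comodule on $W\ot A$. Hence
\[
(V\ot L\ot A)^{coC}\simeq(G(V)\ot L\ot A)^{coL}\simeq G(V)\ot A,
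\]
naturally in $V$. The left hand side is exact and faithful in $V$ by (P1), and therefore so is $G$.

(ii) With the action $(v\ot l)a=va_0\ot la_1$, the functor $G$ is also right adjoint to corestriction $\M^L_A\to\M^C_A$. It is exact and faithful, hence monadic by Beck's theorem. The case $V=\kk$ of \eqref{tensorid} gives an isomorphism in $\M^L_A$,
\begin{equation}\label{QW}
Q\ot W\simeq G(W),\qquad q\ot w\longmapsto w_0\ot qw_1 .
\end{equation}
The unit of the adjunction is the coaction and the counit is $\id\ot\eps$. Under \eqref{QW} the unit and multiplication of the monad thus become $w\mapsto1\ot w$ and $q\ot q'\ot w\mapsto qq'\ot w$. So $G$ is an equivalence $\M^C_A\simeq{}_Q\M^L_A$ that identifies the two functors of coinvariants. Now apply (P1).
\end{proof}

\begin{defi}
Let $C$ be a quotient of $L$ and $Z$ a right $L$-comodule algebra. The \textbf{fixed locus} of $C$ in $Z$ is the quotient algebra
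\[
\Fix_C(Z)=Z\big/\big\langle\, z_0\,f(\pi(z_1))-f(1_C)\,z\ :\ z\in Z,\ f\in C^*\,\big\rangle .
\]
\end{defi}

For an algebraic group acting on an affine variety this is the coordinate algebra of the fixed point scheme. In general $\Fix_C(Z)$ may be nonzero and yet have no characters.

An element $c\in C$ is \emph{primitive} if $\Delta(c)=c\ot1_C+1_C\ot c$. There are no nonzero primitives if $C$ is cosemisimple, or a finite-dimensional Hopf algebra in characteristic zero, or the coordinate algebra of a group with no nontrivial homomorphism to the additive group.

\begin{prop}\label{prop:test}
Let $C\neq\kk$ be a quotient of $L$ without nonzero primitives. There is a right $L$-comodule algebra $A$ that is not $C$-principal, but such that $(Z,A)$ is transversal for every $Z$ with $\Fix_C(Z)=0$.
\end{prop}

\begin{proof}
\emph{Step 1: an idempotent.} The right comodule $C/\kk1_C$ has no nonzero coinvariants. Indeed, suppose $\Delta(c)=c\ot1_C+1_C\ot c'$. Applying $\eps\ot\id$ gives $c'=c-\eps(c)1_C$. This element is primitive, hence zero.

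The injective hull $I\ne0$ of $C/\kk1_C$ is an essential extension, so $I^{coC}=0$. Choose a vector space $X$ of infinite dimension at least $\dim I$, and let $F=X\ot C$ be the cofree comodule on $X$. As $I$ is a direct summand of the cofree comodule $I\ot C$, the comodule $X\ot I$ is a direct summand of $X\ot I\ot C\simeq F$.

We write endomorphisms of $X$ and $F$ on the right. The algebra of colinear endomorphisms of $F$ is the convolution algebra $E=\Hom(C,\End X)$, acting by $(x\ot c)f=xf(c_1)\ot c_2$. It contains $C^*$ as the scalar valued maps. Let $p\in E$ be an idempotent with $Fp\simeq X\ot I$. We claim that
\begin{equation}\label{EpE}
f\in E,\quad f(1_C)=0\qquad\Longrightarrow\qquad f\in EpE .
\end{equation}
Such an $f$ vanishes on $X\ot1_C$, so it factors through $X\ot(C/\kk1_C)$. This comodule embeds in $Fp$. Since $F$ is injective, $f$ factors through $Fp$, which proves \eqref{EpE}.

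\emph{Step 2: the algebra.} The formula $(l\hit f)(c)=f(cl)$ makes $E$ a left $L$-module algebra, with $C^*$ as a submodule. Let $D=E\#L$ be the smash product, so that $lf=(l_1\hit f)l_2$. It is a right $L$-comodule algebra via $\id\ot\Delta$, and $p$ is coinvariant. Set
\[
A=pDp .
\]
Let $L$ act on $F$ through $C$. Then
\[
((x\ot c)l)f=xf(c_1l_1)\ot c_2l_2=((x\ot c)(l_1\hit f))\,l_2,
\]
so $F\in\M^C_D$. Thus $Fp$ is a nonzero object of $\M^C_A$ without coinvariants. By (P1), $A$ is not principal.

\emph{Step 3: exactness.} For $M\in{}_Z\M^L_A$ put $\widetilde M=M\ot_ApD\in{}_Z\M^L_D$ and $V=\widetilde M^{coL}$. Then $V$ is a right $E$-module, $\widetilde Mp\simeq M$ and $M^{coL}\simeq Vp$. Since $L\subseteq D$, the fundamental theorem of Hopf modules shows that multiplication is an isomorphism $V\ot L\simeq\widetilde M$, and that $\widetilde M\mapsto V$ is exact. The functor $M\mapsto M^{coL}$ is therefore a composite of right exact functors. It is always left exact, so it is exact.

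\emph{Step 4: faithfulness.} Suppose $M\ne0$ and $M^{coL}=0$. Then $V\ne0$ and $Vp=0$. By \eqref{EpE}, $vf=f(1_C)v$ for $v\in V$ and $f\in C^*$. Hence $C^*$ acts on $\widetilde M=V\ot L$ by
\begin{equation}\label{faction}
(v\ot l)f=v(l_1\hit f)\ot l_2=f(\pi(l_1))\,v\ot l_2 .
\end{equation}
Define $\phi(z)v=(\id\ot\eps)(z(v\ot1))$ for $z\in Z$. The $Z$-action is colinear and commutes with that of $L$, so
\[
z(v\ot l)=\phi(z_0)v\ot z_1l .
\]
It follows that $\phi$ is a representation of $Z$ on $V$. The $Z$-action also commutes with \eqref{faction}. Applying $\id\ot\eps$ to $(z(v\ot1))f=z((v\ot1)f)$ gives
\[
\phi(z_0)\,f(\pi(z_1))=f(1_C)\,\phi(z).
\]
So $V$ is a nonzero module over $\Fix_C(Z)$, which is impossible if $\Fix_C(Z)=0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Gamma:\M^L\to\M^{L'}$ be a linear monoidal equivalence, for instance the twist by a 2-cocycle. Let $C$ and $C'$ be admissible quotients of $L$ and $L'$, and let $Q$ be the homogeneous space of $C$. Consider the conditions:
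\begin{enumerate}[(a)]
\item $\Gamma(A)$ is $C'$-principal for every $C$-principal $L$-comodule algebra $A$;
\item $\Fix_{C'}(\Gamma(Q))\neq0$.
\end{enumerate}
Then (b) implies (a). If $C'$ has no nonzero primitive elements, the two conditions are equivalent.
\end{thm}

\begin{proof}
Put $Z=\Gamma(Q)$, and let $Q'$ be the homogeneous space of $\pi':L'\to C'$. By Lemma \ref{lem:trans}, $A$ is $C$-principal if and only if $(Z,\Gamma(A))$ is transversal.

Assume (b), and let $\phi:Z\to T=\Fix_{C'}(Z)$ be the quotient map. Give $T$ the trivial coaction. Then $z\mapsto\phi(z_0)\ot z_1$ is a morphism of comodule algebras $Z\to T\ot L'$. It takes values in $T\ot Q'$, because
\[
\phi(z_0)\ot\pi'(z_1)\ot z_2=\phi(z_0)\ot1_{C'}\ot z_1
\]
by the definition of $T$. Hence $M\mapsto T\ot M$ is a functor ${}_{Q'}\M^{L'}_{\Gamma(A)}\to{}_Z\M^{L'}_{\Gamma(A)}$, exact and faithful since $T\ne0$. If $A$ is $C$-principal, it follows that
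\[
M\longmapsto(T\ot M)^{coL'}=T\ot M^{coL'}
\]
is exact and faithful. So $(Q',\Gamma(A))$ is transversal, and $\Gamma(A)$ is $C'$-principal.

Now assume that $C'$ has no nonzero primitives and $\Fix_{C'}(Z)=0$. Since $Z\ne0$, we have $C'\ne\kk$. Let $A'$ be the algebra given by Proposition \ref{prop:test} for $L'$ and $C'$, and choose $A$ with $\Gamma(A)\simeq A'$. The pair $(Z,A')$ is transversal, so $A$ is $C$-principal. But $\Gamma(A)$ is not $C'$-principal, and (a) fails.
\end{proof}

Applying the theorem to $\Gamma$ and to a quasi-inverse $\Gamma^{-1}$ gives the following.

\begin{cor}\label{cor:iff}
Suppose that neither $C$ nor $C'$ has nonzero primitives. Then the equivalence
\[
A\text{ is $C$-principal}\iff\Gamma(A)\text{ is $C'$-principal}
\]
holds for all $A$ if and only if $\Fix_{C'}(\Gamma(Q))$ and $\Fix_C(\Gamma^{-1}(Q'))$ are both nonzero. The ``if'' part holds for all admissible $C$ and $C'$.
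\end{cor}

\begin{rem}
In Example \ref{ex:ABPS} both homogeneous spaces are $K\ot1$, and the structure Hopf algebras coact trivially on them. The fixed loci are then the whole twisted homogeneous spaces, and we recover \cite[Theorem 3.23(ii)]{ABPS}. For compact quantum groups, $\Gamma(Q)$ is the homogeneous space of the link algebra considered in \cite{DV}.
\end{rem}

\subsection{Deformation with a normal structure group}\label{sec:normal}

Let $\kk$ be a commutative ring, $N$ a Hopf subalgebra of $L$ with augmentation ideal $N^+$, and $\omega$ any 2-cocycle on $L$. We consider the quotients
\[
\pi:L\to C=L/N^+L,\qquad \pi':L^\omega\to C'=L^\omega/(N^+\cdot_\omega L^\omega).
\]
Classically $N$ is the algebra of functions on a quotient group, and $C$ is that on the corresponding normal subgroup. Normality of Hopf subalgebras is not stable under twisting, see e.g.\ \cite{GN}. So $C'$ may be only a module coalgebra even when $C$ is a Hopf algebra.

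\begin{lem}\label{lem:G}
The adjoint coaction of $L$ descends to $C$, and $\GG$ induces a bijection $C'\to C$.
\end{lem}

\begin{proof}
For $n\in N$ and $h\in L$ we have $\pi(nh)=\eps(n)\pi(h)$. Hence
\[
\pi(n_2h_2)\ot S(h_1)S(n_1)n_3h_3=\eps(n)\,\pi(h_2)\ot S(h_1)h_3,
\]
which is the first claim. Using this identity and then \eqref{coc}, we compute
\begin{align*}
\pi\GG(n\cdot_\omega h)
&=\pi(n_4h_4)\,\omega(n_1,h_1)\,\omega\big(n_2h_2,S(h_3)S(n_3)n_5h_5\big)\,\bar\omega(n_6,h_6)\\
&=\pi(h_4)\,\omega(n_1,h_1)\,\omega\big(n_2h_2,S(h_3)h_5\big)\,\bar\omega(n_3,h_6)\\
&=\pi(h_5)\,\omega\big(h_1,S(h_4)h_6\big)\,\omega\big(n_1,h_2S(h_3)h_7\big)\,\bar\omega(n_2,h_8)\\
&=\eps(n)\,\pi\GG(h).
\end{align*}
Thus $\GG(\ker\pi')\subseteq\ker\pi$. Likewise $\GG'(\ker\pi)\subseteq\ker\pi'$, where $\GG'$ is the map attached to the cocycle $\bar\omega$ on $L^\omega$.

It remains to see that $\GG'=\GG^{-1}$. Let $\Theta=\varphi_{A,\underline L}\circ(\id\ot\GG)$, and let $\Theta'$ be its analogue for $\bar\omega$. Using \eqref{square} twice gives $\Theta\Theta'\beta=\beta$. For $A=L$ the map $\beta$ is bijective, so $\Theta\Theta'=\id$. Evaluating on $1\ot h$ gives $\GG\GG'=\id$.
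\end{proof}

\begin{thm}\label{thm:normal}
Let $A$ be any right $L$-comodule algebra. Then $A^{coC}=(A_\omega)^{coC'}$ as $\kk$-modules, and:
\begin{enumerate}[(i)]
\item $A$ is $C$-Galois if and only if $A_\omega$ is $C'$-Galois;
\item if $\kk$ is a field, $A$ is $C$-principal if and only if $A_\omega$ is $C'$-principal.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\varphi=\varphi_{A,A}$, and let $\chi'$ be the canonical map of $A_\omega$. By Lemma \ref{lem:G} and naturality of $\varphi_{A,-}$, the identity \eqref{square} descends to
\begin{equation}\label{square2}
\Theta\circ\chi'=\chi\circ\varphi,
\end{equation}
where $\Theta$ is now a bijection $A\ot C'\to A\ot C$. Put $db=1\ot b-b\ot1$. Then $B=A^{coC}$ is the kernel of $\chi\circ d$. Since $\varphi(db)=db$, it is also the kernel of $\chi'\circ d$. This proves the first assertion. Moreover $\chi\circ d$ is $L$-colinear, so
\begin{equation}\label{stable}
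b_0f(b_1)\in B\qquad\text{for all } b\in B,\ f\in\Hom(L,\kk).
\end{equation}

(i) Let $J\subseteq A\ot A$ be spanned by the elements $ab\ot a'-a\ot ba'$ with $b\in B$, and define $J'$ in the same way with the product $\bullet$. The algebra $A$ is Galois precisely when $\chi$ is onto with kernel $J$, and similarly for $A_\omega$. By \eqref{square2} it suffices to prove $\varphi(J')=J$. From \eqref{cocinv},
\[
\varphi(a\bullet b\ot a'-a\ot b\bullet a')=\Omega(a_1,b_1,a'_1)\,(a_0b_0\ot a'_0-a_0\ot b_0a'_0).
\]
This lies in $J$ by \eqref{stable}, applied to the functionals $\Omega(a_1,-,a_1')$. The same argument for $\bar\omega$ gives $\varphi^{-1}(J)\subseteq J'$.

(ii) Over a field, \eqref{stable} says that $B$ is an $L$-subcomodule. We claim that $A$ is left faithfully flat over $B$ if and only if $-\ot_BA$ is exact and faithful on $\M^L_B$. The latter condition is invariant under monoidal equivalences, so the claim and (i) prove (ii).

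One implication is clear. For the other, let $X$ be any right $B$-module. Then $X\ot L$ lies in $\M^L_B$, with coaction $\id\ot\Delta$ and action $(x\ot l)b=xb_0\ot lb_1$. There is a natural isomorphism
\[
(X\ot L)\ot_BA\longrightarrow(X\ot_BA)\ot L,\qquad(x\ot l)\ot a\longmapsto(x\ot a_0)\ot la_1,
\]
with inverse $(x\ot a)\ot l\mapsto(x\ot lS^{-1}(a_1))\ot a_0$. If its source is exact and faithful in $X$, then so is $X\ot_BA$.
\end{proof}

Taking $N=K^{cop}\ot1$ in Example \ref{ex:ABPS} we obtain:

\begin{cor}
Over any commutative ring, a $(K,H)$-bicomodule algebra $A$ is $H$-Galois if and only if ${}_\sigma A_\gamma$ is $H^\gamma$-Galois, whether or not $A^{coH}$ is a $K$-subcomodule.
\end{cor}

\subsection{Deformation of cleft extensions}\label{sec:cleft}

In this subsection $\kk$ is an algebraically closed field. A cocycle $\sigma$ on $K$ is a \emph{coboundary} if $\sigma=(\bar\mu\ot\bar\mu)*(\mu\circ m)$ for a unital convolution invertible map $\mu:K\to\kk$, where $m$ is the product of $K$. As in \S\ref{sec:cocycles}, $K_\sigma$ denotes $K$ with the product $x_1y_1\bar\sigma(x_2,y_2)$.

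\begin{lem}\label{lem:cob}
If $\sigma$ is not a coboundary, then $(K_\sigma)_{ab}=0$.
\end{lem}

\begin{proof}
The identity $K\to K_\sigma$ is convolution invertible, being a cleaving map of $K_\sigma$. For a commutative algebra $T$, the algebra maps $K_\sigma\to T$ are therefore the unital convolution invertible maps $\mu:K\to T$ with
\[
\mu\circ m=(\mu\ot\mu)*\sigma .
\]
If $\mu$ is such a map and $\alpha:K\to T$ is an algebra map, then $\alpha*\mu$ is again such a map. If $\mu$ and $\nu$ are two such maps, then $\mu*\bar\nu$ is an algebra map $K\to T$, because $\sigma$ and $\bar\sigma$ cancel.

So if $(K_\sigma)_{ab}\ne0$, its spectrum is a torsor for the affine group scheme $\Spec K_{ab}$. Every torsor for an affine group scheme over an algebraically closed field has a rational point \cite[Theorem 1.1]{Wib}; for finitely generated $K$ this is the Nullstellensatz. Such a point exhibits $\sigma$ as a coboundary.
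\end{proof}

\begin{prop}\label{prop:noncleft}
Let $H$ be a Hopf algebra that is not connected. There is a non-cleft $H$-comodule algebra $A_*$ such that $R\ot A_*$ is cleft for every algebra $R$ with $R_{ab}=0$.
\end{prop}

\begin{proof}
Choose a simple subcoalgebra $W\ne\kk1$ of $H$, so that $W^*\simeq M_n(\kk)$ for some $n\ge1$. There is a coalgebra projection of $H$ onto its coradical \cite[Theorem 5.4.2]{Mo}. Pulling back along it, we lift the matrix units of $W^*$ to matrix units $e_{ij}\in H^*$ with $e_{ij}(1)=0$. Put $e=\sum_ie_{ii}$.

Let $U$ and $P$ be given by Proposition \ref{prop:module} for this $n$, and write $P=pU^r$ with $p\in M_r(U)$ idempotent. Let $H$ act on $H^*$ by $(h\hit f)(g)=f(gh)$. The $H$-comodule algebra $\Lambda=U\ot(H^*\#H)$ is cleft, with coinvariants $\Lambda_0=U\ot H^*$. We define
\[
q=\diag\big(1\ot(1-e),\ p\ot e_{11}\big)\in M_{1+r}(\Lambda_0),\qquad A_*=q\,M_{1+r}(\Lambda)\,q .
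\]

Let $R_{ab}=0$. By the choice of $P$ there are matrices $s$ and $t$ over $R\ot U$, of sizes $n\times r$ and $r\times n$, with $st=1_n$ and $ts=p$. Let $s^i$ be the rows of $s$ and $t^i$ the columns of $t$. Over $R\ot\Lambda_0$ form the row and the column
\[
u=\Big(1-e,\ \sum_is^i\ot e_{i1}\Big),\qquad v=\begin{pmatrix}1-e\\ \sum_it^i\ot e_{1i}\end{pmatrix}.
\]
Then $uv=1$ and $vu=q$. So $a\mapsto uav$ is an isomorphism of comodule algebras $R\ot A_*\simeq R\ot\Lambda$, and $R\ot A_*$ is cleft.

Suppose that $j:H\to A_*$ were a cleaving map. Embed $H$ diagonally in $M_{1+r}(\Lambda)$ and set
\[
\theta(h)=j(h_1)S(h_2),\qquad\theta'(h)=h_1\,\bar j(h_2).
\]
The coaction sends $\bar j(h)$ to $\bar j(h_2)\ot S(h_1)$, so both maps take values in $M_{1+r}(\Lambda_0)$. Moreover
\[
(\theta*\theta')(h)=\eps(h)\,q,\qquad(\theta'*\theta)(h)=h_1\,q\,S(h_2)=h\hit q .
\]
Restrict maps to $W$, and compose them with the algebra map $\Lambda_0\to U$ that evaluates $H^*$ at $1$. This gives a morphism of convolution algebras
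\[
\Hom\big(H,M_{1+r}(\Lambda_0)\big)\longrightarrow\Hom\big(W,M_{1+r}(U)\big)=M_{1+r}(U)\ot M_n(\kk).
\]
It sends $\theta*\theta'$ to $\diag(1,0)\ot1_n$. Since $(h\hit f)(1)=f(h)$, it sends $\theta'*\theta$ to $\diag(0,p)\ot e_{11}$. Idempotents of the form $ab$ and $ba$ have isomorphic images. Hence $U^n\simeq P$, a contradiction.
\end{proof}

\begin{thm}\label{thm:cleft}
Let $\sigma$ and $\gamma$ be 2-cocycles on Hopf algebras $K$ and $H$ over an algebraically closed field. The following are equivalent:
\begin{enumerate}[(i)]
\item for every $(K,H)$-bicomodule algebra $A$, if $A$ is $H$-cleft then ${}_\sigma A_\gamma$ is $H^\gamma$-cleft;
\item for every $(K,H)$-bicomodule algebra $A$, if ${}_\sigma A_\gamma$ is $H^\gamma$-cleft then $A$ is $H$-cleft;
\item $H$ is connected or $\sigma$ is a coboundary.
\end{enumerate}
\end{thm}

\begin{proof}
Twisting by $\gamma$ preserves and reflects cleftness \cite[Corollary 3.7]{ABPS}, so we may take $\gamma$ trivial.

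Assume (iii). If $H$ is connected, then by (P3) cleftness depends only on the underlying $H$-comodule, which is unchanged. If $\sigma=(\bar\mu\ot\bar\mu)*(\mu\circ m)$, then $a\mapsto\mu(a_{-1})a_0$ is an isomorphism of $H$-comodule algebras $A\to{}_\sigma A$. In both cases (i) and (ii) hold.

Assume that (iii) fails. Let $A=K_\sigma\ot A_*$, with $K$ coacting from the left on $K_\sigma$ by $\Delta$ and $H$ coacting on $A_*$. It is cleft by Lemma \ref{lem:cob} and Proposition \ref{prop:noncleft}. Its twist is ${}_\sigma A=K^\sigma\ot A_*$, and the counit of $K^\sigma$ gives a morphism of $H$-comodule algebras ${}_\sigma A\to A_*$. A cleaving map for ${}_\sigma A$ would yield one for $A_*$. So (i) fails.

Finally, $\bar\sigma$ is not a coboundary on $K^\sigma$. Indeed $\bar\sigma=(\bar\mu\ot\bar\mu)*\sigma*(\mu\circ m)*\bar\sigma$ would give $\sigma=(\mu\ot\mu)*(\bar\mu\circ m)$. Thus (i) fails for $(K^\sigma,\bar\sigma)$, which means that (ii) fails for $(K,\sigma)$.
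\end{proof}

\begin{ex}[A trivial classical bundle with non-cleft twist]
Let $G=(\ZZ/2)^2$ act on $A=\CC[x_g^{\pm1}:g\in G]$ by translating the indices. Let $H=\CC[t^{\pm1}]$ coact by total degree. This is a trivial $\CC^\times$-bundle over a three-dimensional torus.

Index the identity and the three Pauli matrices as $s_\alpha$, $\alpha\in\widehat G$. The relation $s_\alpha s_{\alpha'}=\sigma(\alpha,\alpha')s_{\alpha\alpha'}$ defines a cocycle on $K=\OO(G)=\CC\widehat G$. Sending an element $a$ of weight $\alpha$ to $as_\alpha$ defines an algebra map ${}_\sigma A\to M_2(A)$. On its image each $g\in G$ acts as conjugation by one of the $s_\alpha$, so determinants are $G$-invariant.

If ${}_\sigma A$ were cleft it would contain a unit of degree one. Its determinant would be an invariant unit of $A$ of degree two. But the invariant units are the scalar multiples of the powers of $\prod_gx_g$, which has degree four. So ${}_\sigma A$ is principal and not cleft.
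\end{ex}

\section{Applications}\label{sec:app}

We work over $\CC$ unless stated otherwise.

\subsection{Twists that do not commute with the structure group}

\begin{ex}[Mixed twists of the instanton bundle]
The Hopf algebra $L=\OO(\mathbb T^2)\ot\OO(SU(2))$ coacts on $\OO(S^7)$ as in \cite[Example 3.21]{ABPS}. Under the maximal torus $\mathbb T^3$ the generators $z_1,\dots,z_4$ have weights $(1,0,1)$, $(-1,0,1)$, $(0,1,1)$, $(0,-1,1)$. Every real antisymmetric $3\times3$ matrix $\theta$ gives a bicharacter $\exp(i\pi\sum\theta_{jk}m_jn_k)$ of $\ZZ^3$, and by pull-back a cocycle on $L$.

Theorem \ref{thm:normal} with $N=\OO(\mathbb T^2)$ shows that every member of this three-parameter family of noncommutative $7$-spheres is $C'$-principal over a Connes-Landi $4$-sphere. The bundle treated in \cite{ABPS} is the case $\theta_{13}=\theta_{23}=0$. For generic $\theta_{13}$ the generators $z_1$ and $z_2$ no longer commute.
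\end{ex}

The twist need not even normalize the structure group.

\begin{cor}
Let $\pi:L\to H$ be an admissible Hopf algebra surjection. Let $\omega$ be a cocycle on $L$ such that $\omega$ and $\bar\omega$ vanish on $\ker\pi\ot L$. Then $\pi$ defines a quotient $C'$ of $L^\omega$, with underlying coalgebra $H$, and $A_\omega$ is $C'$-principal whenever $A$ is $H$-principal.
\end{cor}

\begin{proof}
The element $\pi(g\cdot_\omega h)$ depends on $g$ only through $\pi(g)$, so $\ker\pi$ is a right ideal of $L^\omega$. Admissibility involves only the coalgebras. For $q,q'\in Q$ we have $\pi(q)=\eps(q)1$, whence $\eps(q\bullet q')=\bar\omega(q,q')=\eps(q)\eps(q')$. So $\eps$ is a character of $Q_\omega$. It factors through $\Fix_{C'}(Q_\omega)$ because $\eps(q_1)\pi(q_2)=\eps(q)1$. Apply Theorem \ref{thm:main}.
\end{proof}

For instance, take two commuting circles in a compact group, the first of which lies in the structure group, and twist by the bicharacter $\lambda^{m_1n_2}$ of $\ZZ^2$. For $SU(2)\subset SO(8)$ acting on $S^7$, the second circle may be the rotation of $z_1$ alone, which does not normalize $SU(2)$.

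We next give twists that destroy principality. Let a finite group $F$ act on an affine algebraic group $G$, and let $\omega$ be an $F$-invariant cocycle on $\OO(G)$. Pull it back to $L=\OO(G\rtimes F)$. By invariance, evaluations at elements of $F$ remain characters of $L^\omega$. So $\OO(F)$ is a quotient Hopf algebra of both $L$ and $L^\omega$.

\begin{cor}
The twist by $\omega$ sends all $\OO(F)$-Galois $L$-comodule algebras to $\OO(F)$-Galois algebras if and only if $F$ acts trivially on some nonzero quotient algebra of $\OO(G)_\omega$. When $\OO(G)_\omega$ is simple, this happens exactly when $F$ acts trivially on $G$.
\end{cor}

\begin{proof}
Restriction to $G$ identifies $Q_\omega$ with $\OO(G)_\omega$, and right translation by $F$ with the given action. Apply Theorem \ref{thm:main} and (P2).
\end{proof}

\begin{ex}
Let $F=\ZZ/2$ act on $G=(\CC^\times)^2$ by inversion, and let $\bar\omega(t^m,t^n)=\lambda^{m_1n_2}$. Then $\OO(G)_\omega$ is the quantum torus with $t_1\bullet t_2=\lambda\,t_2\bullet t_1$. Its fixed locus is the quotient by $t_1^2=t_2^2=1$, which is nonzero precisely when $\lambda^2=1$. So this twist preserves all $\ZZ/2$-Galois extensions if and only if $\lambda=\pm1$. That the inversion, which has fixed points classically, can become free on a quantum torus is familiar from the noncommutative pillow \cite{Br}.
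\end{ex}

\subsection{Comparing subgroups, and the role of primitive elements}

Theorem \ref{thm:main} has content already for $\Gamma=\id$. Let $G_1$ and $G_2$ be reductive subgroups of an affine algebraic group $G$. The theorem says that every $G_1$-principal $G$-algebra is $G_2$-principal if and only if $G_2$ fixes a point of $G_1\backslash G$, that is, is conjugate to a subgroup of $G_1$.

The next two examples show that the hypothesis on primitives cannot be removed. In both, $\Gamma=\id$, $L=\OO(G)$, $C=\OO(G_1)$ and $C'=\OO(G_2)$, with $G$ unipotent. The Hopf algebra $L$ is cofree over $C$ and $C'$. These are connected, so by (P3) principality means injectivity as a comodule.

\begin{ex}[Characteristic $p$]
Let $\kk$ have characteristic $p$, let $G=G_2=\ZZ/p^2$, and let $G_1$ be the subgroup of order $p$. There is no $G_2$-fixed point in $G_1\backslash G$, so (b) fails. We have $\kk G=\kk[t]/(t^{p^2})$, and $\kk G_1$ is the subalgebra generated by $t^p$. Every $\kk G$-module is a direct sum of Jordan blocks, and a block is free over $\kk G_1$ only if it has size $p^2$. So every $G_1$-injective module is $G_2$-injective, and (a) holds.
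\end{ex}

\begin{ex}[Characteristic zero]
Give the coordinates $x_1,\dots,x_5$ of $\CC^5$ the weights $1,2,1,2,4$. Let $G$ be the unipotent group of all automorphisms that add to each $x_i$ a polynomial of smaller weight. It acts transitively. Let $G_1$ be the stabilizer of the origin, so that $Q\simeq\CC[x_1,\dots,x_5]$. Let $G_2\subset G$ be the flow of Winkelmann's vector field \cite{Win},
\[
x_1\partial_2+x_3\partial_4+(1+x_1x_4-x_2x_3)\,\partial_5 .
\]
This field has no zeros, so (b) fails.

The subvariety $\{x_2x_3-x_1x_4=1,\ x_5=0\}$ is a copy of $SL_2$ on which $G_2$ acts by translations. Restricting to it and applying the Haar functional shows that $\CC1$ is a direct summand of the $G_2$-module $Q$. Let $A$ be $C$-injective. Then $Q\ot A\simeq A\Box_CL$ is $L$-injective, hence $C'$-injective. So is its direct summand $A$, and (a) holds.
\end{ex}

\appendix

\section{A projective module that detects commutative quotients}\label{app}

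Here $\kk$ is any field. Let $D=\kk\langle x,y,z\rangle/(x^2,y^2,z^2)$. It is graded by length, and the words without equal adjacent letters form a basis. The following lemma is a special case of the description of units in coproducts of rings \cite{Be}; we give a direct proof.

\begin{lem}\label{lem:units}
A right invertible element of $D$ is a nonzero scalar times a product of elements $1+t$, where for each $t$ there is a letter with which all words of $t$ begin and end.
\end{lem}

\begin{proof}
Let $uv=1$, with $\deg u=m$ and $\deg v=l$, and denote leading homogeneous parts by hats. We use induction on $m$, the case $m=0$ being clear.

If $m>0$, then $l>0$ and $\hat u\hat v=0$. Distinct pairs of words of lengths $m$ and $l$ have distinct concatenations. So there is one letter $a$ that ends every word of $\hat u$ and begins every word of $\hat v$. Write $u=u'+u''$ and $v=v'+v''$, where $u''$ collects the words ending in $a$ and $v''$ the words beginning with $a$. The elements $u'$ and $v'$ have nonzero constant terms, and degrees $m'<m$ and $l'<l$. Since $u''v''=0$,
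\[
1=u'v'+u'v''+u''v' .
\]
The last two products are plain concatenations. Their degrees $m'+l$ and $m+l'$ both exceed $m'+l'$, so their leading parts cancel. Thus $\hat u'\hat v=-\hat u\hat v'$ in the free algebra. Comparing tensor factors, there is a homogeneous $t$ of degree $m-m'$ with $\hat u=\hat u't$ and $\hat v=-t\hat v'$.

All words of $t$ therefore end and begin with $a$. Hence $t^2=0$ and $u''t=0$. The element $u(1-t)=u-u't$ is right invertible and has degree less than $m$, which completes the induction.
\end{proof}

Let $\overline D$ be the quotient of $D$ by the span of the words in which a letter is repeated or $x$ occurs before $z$. Write $d\mapsto\overline d$ for the quotient map. The words of length three that survive are $yzx$, $zyx$ and $zxy$. Put $g=1+zyx\in\overline D$.

\begin{lem}\label{lem:g}
\begin{enumerate}[(i)]
\item There are no right invertible $u,v\in D$ with $\overline u=g\overline v$.
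\item If $R_{ab}=0$, then $1\ot g$ lifts to a unit of $R\ot D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal G_R$ be the group of units of $R\ot\overline D$ generated by the elements $1+rx$, $1+ry$, $1+rz$ with $r\in R$. All its elements lift to units of $R\ot D$.

(i) By Lemma \ref{lem:units}, right invertible elements of $D$ map into $\kk^\times\mathcal G_\kk$. Since $g$ has constant term $1$, it suffices to show $g\notin\mathcal G_\kk$. In a product $w=\prod_i(1+\lambda_ia_i)$, with letters $a_i$, the coefficient of a word is a sum over the subsequences of $(a_i)$ that spell it. An occurrence of $y$ lies before, inside or after an occurrence of $zx$. So the coefficients of $w$ satisfy
\[
w_y\,w_{zx}=w_{yzx}+w_{zyx}+w_{zxy}.
\]
For $g$ the left side is $0$ and the right side is $1$.

(ii) Write $(u,v)=uvu^{-1}v^{-1}$. For $a,b,c\in R$ we have in $R\ot\overline D$
\[
(1+ax,1+by)=1+ab\,xy-ba\,yx,\qquad(1+abx,1+y)=1+ab\,xy-ab\,yx .
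\]
Hence $1+(ab-ba)yx\in\mathcal G_R$. Since $yxz=0$,
\[
\big(1+cz,\ 1+(ab-ba)yx\big)=1+c(ab-ba)\,zyx\in\mathcal G_R .
\]
The elements $c(ab-ba)$ additively generate the commutator ideal of $R$, which contains $1$. Taking products gives $1\ot g\in\mathcal G_R$.
\end{proof}

\begin{prop}\label{prop:module}
For every $n\ge1$ there are an algebra $U$ and a finitely generated projective right $U$-module $P\not\simeq U^n$ such that $R\ot P\simeq(R\ot U)^n$, as $R\ot U$-modules, for every algebra $R$ with $R_{ab}=0$.
\end{prop}

\begin{proof}
We first treat $n=1$ by Milnor patching \cite[\S2]{Mi}. Let
\[
U_1=\{(a,b)\in D\times D:\ \overline a=\overline b\},\qquad P_1=\{(a,b)\in D\times D:\ \overline a=g\overline b\}.
\]
Let $R_{ab}=0$, and let $\tilde g$ be a unit of $R\ot D$ lifting $1\ot g$. Then $(a,b)\mapsto(\tilde ga,b)$ is an isomorphism $R\ot U_1\to R\ot P_1$. For $R=M_2(\kk)$ this gives $P_1^4\simeq U_1^4$, so $P_1$ is finitely generated projective. Both projections $P_1\to D$ are onto. A generator $(u,v)$ of $P_1$ would thus have $uD=vD=D$ and $\overline u=g\overline v$, contrary to Lemma \ref{lem:g}(i). Hence $P_1\not\simeq U_1$.

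For general $n$ let $U_2$ be the coproduct of the $\kk$-algebras $U_1$ and $M_n(\kk)$, and let $P_2=P_1\ot_{U_1}U_2$. Then $R\ot P_2\simeq R\ot U_2$ whenever $R_{ab}=0$. We use Bergman's theorem \cite[\S2]{Be}: the monoid of isomorphism classes of finitely generated projective modules over a coproduct of nonzero $\kk$-algebras is the pushout, over $\mathbb N$, of the monoids of the factors.

For $U_2$ this monoid consists of the pairs $(M,r)$, with $M$ a class of finitely generated projective $U_1$-modules and $r\in\mathbb N$, modulo the moves $(M\oplus U_1,r)\sim(M,r+n)$. These moves do not change the class of $M\oplus U_1^{\lfloor r/n\rfloor}$. Therefore $(P_1,0)\not\sim(U_1,0)$, that is, $P_2\not\simeq U_2$.

Finally $U_2\simeq M_n(U)$ with $U=e_{11}U_2e_{11}$. The Morita equivalence $M\mapsto Me_{11}$ sends $U_2$ to $U^n$ and commutes with $R\ot-$. So $P=P_2e_{11}$ has the required properties.
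\end{proof}

\end{document}
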